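\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Coind}{\mathrm{Coind}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremLET}{Theorem}
\renewcommand{\thetheoremLET}{\Alph{theoremLET}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Product decompositions of Tambara functors beyond the Noetherian case}
\author{Claude}
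\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wisdom proved that a Tambara functor with Noetherian bottom level is a product of coinductions of clarified Tambara functors. We find the exact condition for such a decomposition to exist. The condition can fail for every nontrivial group, but every Tambara functor is canonically the global sections of a sheaf whose stalks are coinductions of clarified Tambara functors. We determine the systems of transfers and norms for which Wisdom's theorem holds, and prove a form of it for all incomplete Tambara functors, including Green functors. As applications, we split $G$-$\mathbb{E}_\infty$ ring spectra and disprove two conjectures about clarified Tambara functors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite group $G$. Tambara functors \cite{Tam93} play the part of commutative rings in $G$-equivariant algebra. A Tambara functor $R$ has a ring $R(G/H)$ for each subgroup $H$, and these rings are linked by restrictions, additive transfers and multiplicative norms. Burnside rings, representation rings and $\underline{\pi}_0$ of a $G$-$\mathbb{E}_\infty$ ring spectrum \cite{Bru07} are examples. The bottom level $R(G/e)$ is a ring with $G$-action, and is usually the easiest level to understand.

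An $H$-Tambara functor may be coinduced to $G$. On the bottom level, this replaces a ring by $|G/H|$ copies of it, permuted by $G$. Wisdom \cite{Wis25} calls a $G$-ring \emph{clarified} if every idempotent which is orthogonal to all its other translates is fixed by $G$, and calls a Tambara functor clarified if its bottom level is. The main theorem of that article \cite[Theorem 3.10]{Wis25} says that if $R(G/e)$ is Noetherian, then
\[
R\cong\prod_{(H)}\Coind_H^G R_H,
\]
where $H$ runs over the conjugacy classes of subgroups and each $R_H$ is clarified. Whether the Noetherian hypothesis can be removed is left open at the end of \cite[Section 4.2]{Wis25}.

Our first result replaces the hypothesis by a necessary and sufficient one. For $g\in G$, let $I_g\subset R(G/e)$ be the ideal generated by the elements $b-gb$, where $b$ runs over the idempotents.

\begin{theoremLET}[cf. Theorem \ref{thm:main}]\label{A}
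A $G$-Tambara functor $R$ is a product of coinductions of clarified Tambara functors if and only if $I_g$ is finitely generated for every $g\in G$.
\end{theoremLET}

This contains Wisdom's theorem. It also applies when $R(G/G)$ is Noetherian, when $R$ has the ascending chain condition on Tambara ideals, and when the idempotents of $R(G/e)$ form a complete Boolean algebra. Some condition is needed, however.

\begin{theoremLET}[cf. Theorem \ref{thm:counter}]\label{B}
For every nontrivial $G$ there is a $G$-Tambara functor, \'etale over a constant one, which is not a finite or infinite product of coinductions of clarified Tambara functors.
\end{theoremLET}

The same example disproves the conjecture that clarification preserves \'etale morphisms \cite[Conjecture 4.16]{Wis25}. To obtain a theorem with no hypothesis, one must allow the factors to vary continuously over a Stone space, that is, a compact Hausdorff totally disconnected space.

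\begin{theoremLET}[cf. Theorem \ref{thm:sheaf}]\label{C}
Every $G$-Tambara functor is, in a unique way, the global sections of a sheaf on a Stone space, each of whose stalks has the form $\Coind_H^G S$ with $S(H/e)$ having exactly two idempotents. In particular each such $S$ is clarified.
\end{theoremLET}

The other assumption in Wisdom's theorem is that all transfers and norms are present. Blumberg and Hill \cite{BH18,BH22} study \emph{bi-incomplete} Tambara functors, which have only a prescribed system of each. The definition of clarified makes sense for these, and we determine the exact range of the theorem.

\begin{theoremLET}[cf. Theorem \ref{thm:range}]\label{D}
Fix compatible systems of transfers and norms, and let $\cF$ be the family of subgroups $K$ for which the norm $N_e^K$ is present. The following conditions together are necessary and sufficient for Wisdom's theorem, and for Theorem \ref{A}, to hold in this setting.
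\begin{enumerate}
\item[(T)] The transfer from $K$ to $G$ is present for every $K\in\cF$.
\item[(S)] If $K\in\cF$ is normal of prime index in a proper subgroup $L$ of $G$, then $L\in\cF$.
\end{enumerate}
\end{theoremLET}

For Green functors, which have no norms, this happens exactly when $|G|$ is $1$ or prime. The failure comes from reading the bottom level alone. Call $R$ \emph{primitive} if no nonzero direct factor of $R$ is coinduced from a proper subgroup. For Tambara functors this turns out to be the same as clarified, and with this notion no norms are needed.

\begin{theoremLET}[cf. Theorem \ref{thm:main} and Corollary \ref{cor:finite}]\label{E}
Let $R$ have all transfers and any system of norms; for example, let $R$ be a Green functor. There is a natural profinite $G$-set $\Pi(R)$ such that $R$ is a product of coinductions of primitive functors if and only if $\Pi(R)^g$ is open for every $g\in G$. If $R(G/G)$ is Noetherian, then $R$ is a finite product of coinductions of indecomposable primitive functors, uniquely up to order and conjugation.
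\end{theoremLET}

We give two applications. The first establishes the homotopical decomposition anticipated at the start of \cite[Section 5]{Wis25}.

\begin{theoremLET}[cf. Theorem \ref{thm:spectra}]\label{F}
A $G$-$\mathbb{E}_\infty$ ring spectrum $E$ is a product of coinductions of $H$-$\mathbb{E}_\infty$ ring spectra with clarified $\underline{\pi}_0$ if and only if the ideals $I_g\subset\pi_0^eE$ are finitely generated. This is the case if $\pi_0^GE$ is Noetherian.
\end{theoremLET}

The second shows that non-Noetherian bottom levels cannot be avoided in the study of clarified Tambara functors. It also disproves the classification of field-like Nullstellensatzian clarified Tambara functors proposed in \cite[Conjecture 5.21]{Wis25}.

\begin{theoremLET}[cf. Theorem \ref{thm:nss}]\label{G}
Let $G$ be nontrivial. The bottom level of any Nullstellensatzian clarified $G$-Tambara functor has infinitely many minimal primes. In particular, no such functor is field-like.
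\end{theoremLET}

Several of our ideas have earlier sources. Lifting an idempotent $d$ from the bottom level as $N_e^H(d)$ is Wisdom's idea, and Proposition \ref{prop:bottom} is a common refinement of \cite[Propositions 3.6 and 3.8]{Wis25}. The sheaf in Theorem \ref{C} is modelled on Pierce's sheaf for a commutative ring \cite{Pie67}, and our partitions are a version of the systems of imprimitivity of representation theory. Theorem \ref{D} uses Dress's idempotents \cite{Dre69} and his induction argument; the interaction of these idempotents with norms was worked out by B\"ohme \cite{Boh19}. Solvability plays a related role in the study of normed separable algebras by Naumann, Pol and Ramzi \cite{NPR24}. Splittings of Tambara functors also appear in recent work of Heard \cite{Hea26} and Richter \cite{Ric26}. We know of no earlier weakening of the Noetherian hypothesis.

\vspace{3mm}
\noindent\textbf{Contents.} Section 2 fixes notation. Section 3 constructs $\Pi(R)$ and proves Theorems \ref{A} and \ref{E}, without using Wisdom's theorem. Section 4 proves Theorems \ref{B} and \ref{C}, Section 5 proves Theorem \ref{D}, and Section 6 contains the applications.

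\section{Review of incomplete Tambara functors}

Rings are commutative, and $G$-sets are finite unless called profinite. We write $*$ for the one-point $G$-set and $G_y$ for the isotropy group of a point $y$.

An \emph{indexing category} $\cO$ is a wide subcategory of $G$-sets which is stable under pullback and closed under finite coproducts \cite{BH18}. Write $K\to L$ if $K\subset L$ and the projection $G/K\to G/L$ lies in $\cO$. A map $f$ lies in $\cO$ if and only if $G_y\to G_{f(y)}$ for all $y$. The relation $\to$ is transitive and invariant under conjugation, and if $K\to L$ and $J\subset L$ then $K\cap J\to J$.

A pair $(\cO_a,\cO_m)$ of indexing categories is \emph{compatible} if dependent products along maps in $\cO_m$ preserve $\cO_a$. This implies $\cO_m\subset\cO_a$ \cite{BH22}. We write $\to_a$ and $\to_m$ for the two relations. An \emph{$(\cO_a,\cO_m)$-Tambara functor} $R$ assigns a ring $R(Y)$ to each $G$-set, taking disjoint unions to products. It has restrictions $f^*$ along all maps, transfers $T_f$ for $f\in\cO_a$, and norms $N_f$ for $f\in\cO_m$. These are functorial, and satisfy base change and the exponential formula. In particular $T_f(a\cdot f^*b)=T_f(a)\,b$, norms are multiplicative, and $N_f(0)=0$ for surjective $f$.

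If $\cO_a$ contains all maps and $\cO_m=\cO$, we call $R$ an \emph{$\cO$-Tambara functor}. The largest $\cO$ gives Tambara functors and the smallest gives Green functors. For $a\in R(X)$ and $b\in R(Y)$, we write $a\times b\in R(X\times Y)$ for the product of their restrictions. A $G$-subset $U\subset Y$ has an indicator idempotent $1_U\in R(Y)$.

Restriction to a subgroup and its right adjoint, coinduction, are given by
\[
(\Res_H^GR)(Y)=R(G\times_HY),\qquad(\Coind_H^GS)(Y)=S(Y),
\]
where in the second formula $Y$ is regarded as an $H$-set. The unit of the adjunction is restriction along $G/H\times Y\to Y$. Coinduction preserves products and is unchanged by conjugating the pair $(H,S)$. So any product of coinductions can be regrouped with one factor for each conjugacy class of subgroups.

Put $A=R(G/e)$. For $a\in R(Y)$ and $y\in Y$, let $a(y)\in A$ be the restriction of $a$ along $g\mapsto gy$. This defines a morphism from $R$ to the fixed-point functor $\FP(A)$. Here $\FP(A)(Y)$ is the ring of equivariant functions $Y\to A$, and transfers and norms are sums and products over fibres. The morphism is bijective on free $G$-sets, and it exhibits $R\mapsto R(G/e)$ as left adjoint to $\FP$.

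Let $\pi(A)$, also written $\pi(R)$, be the Stone space of the Boolean algebra of idempotents of $A$. It is a profinite $G$-set. A continuous equivariant map $\pi(A)\to X$ is the same as an equivariant family $(d_x)_{x\in X}$ of orthogonal idempotents with sum $1$.

\begin{lemma}\label{lem:clar}
A $G$-ring $A$ is clarified if and only if $G$ fixes every idempotent, that is, acts trivially on $\pi(A)$.
\end{lemma}

\begin{proof}
The translates of an idempotent $b$ generate a finite Boolean algebra, whose atoms are orthogonal and permuted by $G$. If $A$ is clarified then each atom is fixed, and hence so is $b$. The converse is immediate.
\end{proof}

An equivariant map $q$ is \emph{isovariant} if $G_{q(y)}=G_y$ for all $y$. Equivalently, $G_x$ acts trivially on $q^{-1}(x)$ for all $x$.

\begin{lemma}\label{lem:iso}
A profinite $G$-set $\Pi$ has a continuous isovariant map to a finite $G$-set if and only if $\Pi^g$ is open for every $g\in G$. Moreover $\pi(A)^g$ is open if and only if $I_g$ is finitely generated.
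\end{lemma}

\begin{proof}
If $q\colon\Pi\to X$ is isovariant, then $\Pi^g=q^{-1}(X^g)$ is open. Conversely, write $\Pi$ as a cofiltered limit of finite $G$-sets $X_i$, with projections $q_i$. Then $\Pi^g$ is the directed intersection of the closed sets $q_i^{-1}(X_i^g)$. If it is open, it equals $q_i^{-1}(X_i^g)$ for all large $i$, by compactness. As $G$ is finite, some $q_i$ is isovariant.

For an idempotent $b$ we have $(b-gb)^3=b-gb$, so $I_g$ is generated by the idempotents $(b-gb)^2$. Their supports are the symmetric differences of $U$ and $gU$, for $U\subset\pi(A)$ clopen. The union of these supports is the complement of $\pi(A)^g$. So $I_g$ is finitely generated exactly when this complement is compact.
\end{proof}

Finally we recall the Burnside Tambara functor $\cA$, where $\cA(Z)$ is the Grothendieck ring of $G$-sets over $Z$. For a subgroup $J$ and $z\in Z^J$, the \emph{mark} $a^J(z)\in\Z$ counts the $J$-fixed points in the fibre of $a$ over $z$. Marks identify $\cA(Z)\otimes\Q$ with the ring of conjugation-invariant $\Q$-valued functions of pairs $(J,z)$. We have
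\begin{equation}\label{eq:marks}
(f^*a)^J(w)=a^J(f(w)),\quad
(T_fa)^J(z)=\sum_{w\in f^{-1}(z)^J}a^J(w),\quad
(N_fa)^J(z)=\prod_{w\in J\backslash f^{-1}(z)}a^{J_w}(w).
\end{equation}
If $f\in\cO_m$, then $J_w\to_mJ$ in the last formula. The same formulas make $\cA\otimes\Q$ a Tambara functor, since the axioms are polynomial identities which hold on the lattices $\cA(Z)$.

If $K$ is normal of prime index $p$ in $L$, then $a^K(z)\equiv a^L(z)\pmod p$ for $a\in\cA(Z)$ and $z\in Z^L$. Dress's theorem \cite{Dre69} is a converse for idempotents: a conjugation-invariant $\{0,1\}$-valued function on subgroups, which takes equal values on all such pairs $K\subset L$, gives the marks of an idempotent of $\cA(*)$.

\section{A criterion for the product decomposition}

In this section $R$ is an $\cO$-Tambara functor, for an arbitrary indexing category $\cO$. We encode each decomposition of $R$ into coinductions by a single idempotent, and then show that these idempotents are classified by a profinite $G$-set. For Tambara functors this $G$-set is $\pi(R)$.

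\subsection{Partitions}

\begin{definition}
Let $X$ be a $G$-set with diagonal $\Delta\colon X\to X\times X$. An \emph{$X$-partition} of $R$ is an element $\eps\in R(X)$ such that
\begin{enumerate}
\item[(P1)] $\eps\times\eps=T_\Delta\eps$;
\item[(P2)] $T_{X\to *}\,\eps=1$;
\item[(P3)] $N_ff^*v^*\eps=v^*\eps$ for every map $v\colon Z\to X$ and every surjection $f\colon Y\to Z$ in $\cO$.
\end{enumerate}
We write $P_R(X)$ for the set of $X$-partitions.
\end{definition}

Axiom (P1) says that $\eps$ is idempotent and that $\eps\times\eps$ vanishes off the diagonal. Given this, it suffices to check (P3) when $Y$ and $Z$ are orbits. So partitions are defined by finitely many equations.

\begin{lemma}\label{lem:split}
Let $\eps$ be an $X$-partition and $M$ a module over the Green functor underlying $R$. For every $G$-set $Y$, the map
\[
\rho\colon M(Y)\to(\eps\times1)\,M(X\times Y),\qquad m\mapsto\eps\times m,
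\]
is bijective. If $M=R$ and $f$ is a surjection in $\cO$, then $\rho N_f=N_{X\times f}\,\rho$.
\end{lemma}

\begin{proof}
Let $p\colon X\times Y\to Y$ be the projection. By (P2), $T_p(\eps\times m)=m$. Now let $b=(\eps\times1)b$ lie in $M(X\times Y)$. In $M(X\times X\times Y)$, axiom (P1) gives
\[
\eps\times b=(\eps\times\eps\times1)(1\times b)=T_{\Delta\times Y}\,b.
\]
Hence $\eps\times T_pb=T_{X\times p}(\eps\times b)=b$, because $(X\times p)(\Delta\times Y)$ is the identity. So $T_p$ is inverse to $\rho$. Finally, (P3) and base change give
\[
N_{X\times f}(\eps\times a)=N_{X\times f}(\eps\times1)\cdot N_{X\times f}(1\times a)=\eps\times N_fa.\qedhere
\]
\end{proof}

For $x\in X$, let $\eps_x\in R(G/G_x)$ be the restriction of $\eps$ to the orbit of $x$. Multiplication by $\eps_x$ on $\Res_{G_x}^GR$ commutes with restrictions and transfers. By (P3), it also commutes with norms along surjections. Hence
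\[
R_x:=\eps_x\cdot\Res_{G_x}^GR
\]
is a quotient of $\Res^G_{G_x}R$ as an $\cO$-Tambara functor for the group $G_x$. We call it the \emph{piece} of $\eps$ at $x$. The piece at $gx$ is the conjugate ${}^gR_x$.

\begin{proposition}\label{prop:dict}
An $X$-partition of $R$ determines an isomorphism
\[
R\cong\prod_{x\in G\backslash X}\Coind_{G_x}^GR_x.
\]
Every decomposition of $R$ as a finite product of coinductions arises in this way.
\end{proposition}

\begin{proof}
The projections $\Res_{G_x}^GR\to R_x$ are adjoint to a morphism from $R$ to the product. Under the identifications $G\times_{G_x}Y\cong Gx\times Y$, this morphism is $\rho$. So it is an isomorphism.

Conversely let $R=\prod_i\Coind_{H_i}^GS_i$. Put $X=\coprod_iG/H_i$, and let $x_i\in X$ be the identity coset of $H_i$. Consider the element of $R(X)=\prod_iS_i(X)$ with components $1_{\{x_i\}}$. The indicator of a fixed point satisfies (P1)--(P3), so this element is a partition. Its piece at $x_i$ is $S_i$.
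\end{proof}

We call the partition just constructed the \emph{tautological} partition of the product.

\subsection{The profinite $G$-set of components}

\begin{lemma}\label{lem:lex}
Transfers make $P_R$ a functor from $G$-sets to sets, and this functor preserves finite limits.
\end{lemma}

\begin{proof}
Let $\eps\in P_R(X)$ and $h\colon X\to X'$. The element $T_h\eps$ clearly satisfies (P2). It satisfies (P1) because
\[
T_h\eps\times T_h\eps=T_{h\times h}T_\Delta\eps=T_\Delta T_h\eps.
\]
Similarly, if $\Gamma_h\subset X\times X'$ is the graph of $h$, then
\begin{equation}\label{eq:graph}
\eps\times T_h\eps=T_{X\times h}T_\Delta\eps=(\eps\times1)\,1_{\Gamma_h}.
\end{equation}
So for $v\colon Z\to X'$ we have $\rho(v^*T_h\eps)=(\eps\times1)1_U$, where $U=\{(x,z):h(x)=v(z)\}$. For any surjection $f\colon Y\to Z$ in $\cO$, both $\eps\times1$ and $1_U$ are fixed by $N_{X\times f}(X\times f)^*$. Lemma \ref{lem:split} now gives (P3) for $T_h\eps$.

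Clearly $P_R(*)=\{1\}$. Next let $p,p'$ be the projections of $X\times X'$. If $\eps\in P_R(X)$ and $\eps'\in P_R(X')$, then $\eps\times\eps'$ is a partition, and its transfers along $p$ and $p'$ are $\eps$ and $\eps'$. For any $\eta\in P_R(X\times X')$ we have $T_p\eta\times T_{p'}\eta=T_{p\times p'}T_\Delta\eta=\eta$. Thus $P_R$ preserves products.

Finally let $E\subset X$ be the equalizer of $h,k\colon X\to X'$. Restricting \eqref{eq:graph} for $k$ along $(\mathrm{id},h)$ gives $\eps\cdot h^*T_k\eps=\eps1_E$. In the same way $\eps\cdot h^*T_h\eps=\eps$. So $T_h\eps=T_k\eps$ implies that $\eps$ vanishes off $E$, and then $\eps$ is the transfer of a unique $E$-partition.
\end{proof}

A functor from finite $G$-sets to sets which preserves finite limits is pro-representable, and pro-objects in finite $G$-sets are profinite $G$-sets. We may therefore make the following definition.

\begin{definition}
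Let $\Pi(R)$ be the profinite $G$-set with a natural bijection $P_R(X)\cong C_G(\Pi(R),X)$, where $C_G$ denotes continuous equivariant maps. We call $R$ \emph{connected} if $\Pi(R)$ is a point.
\end{definition}

\begin{proposition}\label{prop:Pi}
The contravariant functor $\Pi$ has the following properties.
\begin{enumerate}
\item $\Pi(R)$ is empty if and only if $R=0$.
\item $\Pi$ takes filtered colimits to limits.
\item For a finite product, $\Pi(\prod_i\Coind_{H_i}^GS_i)\cong\coprod_iG\times_{H_i}\Pi(S_i)$.
\item If a partition corresponds to $q\colon\Pi(R)\to X$, then $\Pi(R_x)\cong q^{-1}(x)$.
\item $R$ is primitive if and only if $G$ acts trivially on $\Pi(R)$. Any product of primitive functors is primitive.
\end{enumerate}
\end{proposition}

\begin{proof}
An $\emptyset$-partition exists exactly when $1=0$, which gives (1). Filtered colimits are computed levelwise and partitions are defined by finitely many equations, which gives (2).

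For (3), an element of $\prod_iS_i(X)$ satisfies (P1) or (P2) if and only if each component does. The same is true of (P3). Indeed, a diagram $Y\to Z\to X$ of $H$-sets is a summand of the underlying diagram of $G\times_HY\to G\times_HZ\to X$. So the set of $X$-partitions of the product is
\[
\prod_iC_{H_i}(\Pi(S_i),X)=C_G\Big(\coprod_iG\times_{H_i}\Pi(S_i),X\Big).
\]
Under this bijection the tautological partition is the projection to $\coprod_iG/H_i$. This proves (4).

By Proposition \ref{prop:dict}, $R$ is primitive if and only if every $X$-partition vanishes off $X^G$. This condition passes to products. By (1) and (4), it says that every continuous equivariant map $\Pi(R)\to X$ lands in $X^G$. Such maps separate the points of $\Pi(R)$, so (5) follows.
\end{proof}

In particular, $R$ is connected if and only if it is nonzero, primitive, and not a product of two nonzero functors.

\subsection{Detection at the bottom level}

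Put $A=R(G/e)$ and $\cF=\{K:e\to K\}$. This set of subgroups is closed under conjugation and passage to subgroups. Let $Y$ have all its isotropy groups in $\cF$, so that the projection $p\colon G\times Y\to Y$ lies in $\cO$. We identify $R(G\times Y)$ with the equivariant functions $G\times Y\to A$. For an equivariant function $c\colon Y\to A$ with idempotent values, put
\[
\nu(c)=N_p(c\circ p)\in R(Y).
\]
On the orbit of $y$ this is $N_e^{G_y}(c(y))$. The operation $\nu$ is multiplicative and preserves $0$. It commutes with restriction, both along maps and to subgroups, and $\nu(c)(y)=c(y)$.

If $\eps$ is an $X$-partition, then $(\eps(x))_{x\in X}$ is an equivariant family of orthogonal idempotents with sum $1$. We call it the \emph{bottom} of $\eps$.

\begin{proposition}\label{prop:bottom}
Suppose that $G\in\cF$. Every equivariant family $d=(d_x)_{x\in X}$ of orthogonal idempotents of $A$ with sum $1$ is the bottom of a unique partition, namely $\nu(d)$. Hence $\Pi(R)\cong\pi(R)$, and $R$ is primitive if and only if it is clarified.
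\end{proposition}

\begin{proof}
If $\eps$ has bottom $d$, then $\eps=N_pp^*\eps=\nu(d)$ by (P3). It remains to show that $\nu(d)$ is a partition. Axiom (P1) holds since $\nu(d)\times\nu(d)$ is $\nu$ of the function $(x,x')\mapsto d_xd_{x'}$.

For (P3), let $f\colon Y\to Z$ be a surjection in $\cO$ and put $c=d\circ v$. Write $p_Y,p_Z$ for the projections from $G\times Y$ and $G\times Z$. Then
\[
N_ff^*\nu(c)=N_{p_Z}N_{G\times f}(c\circ f\circ p_Y)=N_{p_Z}(c\circ p_Z)=\nu(c),
\]
because $N_{G\times f}$ multiplies over the nonempty fibres and $c$ has idempotent values.

For (P2), we first claim that every idempotent $b\in R(G\times Y)$ satisfies
\begin{equation}\label{eq:bar}
N_pb=\nu(\bar b),\qquad\text{where }\bar b(y)=\prod_{g\in G}b(g,y).
\end{equation}
Indeed, each $s_h(g,y)=(gh,y)$ is an automorphism of $G\times Y$ over $Y$, so $N_ps_h^*b=N_pb$. Since $\prod_hs_h^*b=\bar b\circ p$, we get $\nu(\bar b)=(N_pb)^{|G|}=N_pb$.

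The function $(g,x)\mapsto d_x$ has transfer $1$ along $G\times X\to G$. Apply the exponential formula to $G\times X\to G\to *$. Its dependent product is $Y=\mathrm{Map}(G,X)$, with the action $(g\sigma)(h)=g\sigma(g^{-1}h)$. We obtain
\[
1=N_{G\to *}(1)=T_{Y\to *}N_p(b),\qquad b(g,\sigma)=d_{\sigma(g)}.
\]
Now $\bar b(\sigma)=0$ unless $\sigma$ is constant. The constant functions form a copy of $X$, on which $\bar b=d$. So \eqref{eq:bar} gives $1=T_{X\to *}\nu(d)$.

The last assertion follows from Lemma \ref{lem:clar} and Proposition \ref{prop:Pi}(5).
\end{proof}

\subsection{The product decomposition}

\begin{theorem}\label{thm:main}
For an $\cO$-Tambara functor $R$, the following are equivalent.
\begin{enumerate}
\item $R\cong\prod_{(H)}\Coind_H^GR_H$ with each $R_H$ primitive.
\item $R$ is a product, possibly infinite, of coinductions of primitive functors.
\item $\Pi(R)^g$ is open for every $g\in G$.
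\end{enumerate}
If $R$ is a Tambara functor, then primitive means clarified, and these conditions are equivalent to
\begin{enumerate}
\item[(4)] $I_g$ is finitely generated for every $g\in G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (1) and (2) are equivalent by regrouping, since products of primitive functors are primitive. By Proposition \ref{prop:dict}, finite decompositions into coinductions come from continuous equivariant maps $q\colon\Pi(R)\to X$. By Proposition \ref{prop:Pi}(4) and (5), all the pieces are primitive exactly when $q$ is isovariant. Lemma \ref{lem:iso} therefore shows that (1) and (3) are equivalent. The statement about Tambara functors follows from Proposition \ref{prop:bottom} and Lemma \ref{lem:iso}.
\end{proof}

A clopen set $U\subset G\backslash\Pi(R)$ defines an invariant map $\Pi(R)\to\{0,1\}$, and hence a partition $(1-u_U,u_U)$ with $u_U\in R(G/G)$. The set $U$ is determined by $u_U$. If $U$ and $V$ are disjoint, then $u_Uu_V=0$ and $u_{U\sqcup V}=u_U+u_V$, by functoriality of $P_R$. The direct factor $u_UR$ has $\Pi(u_UR)$ equal to the preimage of $U$.

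\begin{corollary}\label{cor:finite}
Suppose that $R(G/G)$ has finitely many idempotents, or that $R$ has the ascending chain condition on ideals. Then $R\cong\prod_{i=1}^n\Coind_{H_i}^GS_i$ with each $S_i$ connected. The pairs $(H_i,S_i)$ are unique up to order, conjugation and isomorphism.
\end{corollary}

\begin{proof}
If $G\backslash\Pi(R)$ were infinite, it would contain a strictly decreasing sequence of clopen sets $U_n$. The idempotents $u_{U_n}$ would be distinct, and the kernels of $R\to u_{U_n}R$ would increase strictly. So $\Pi(R)$ is finite. By Proposition \ref{prop:Pi}(4), decompositions with connected pieces correspond to isomorphisms of $\Pi(R)$ with a $G$-set. Existence and uniqueness follow.
\end{proof}

\begin{corollary}
If $R$ is a Tambara functor and the idempotents of $R(G/e)$ form a complete Boolean algebra, then $R$ is a product of coinductions of clarified Tambara functors.
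\end{corollary}

\begin{proof}
The space $\pi(R)$ is extremally disconnected. By Frol\'ik's theorem \cite{Fro68}, the fixed set of a self-homeomorphism of an extremally disconnected compact Hausdorff space is open.
\end{proof}

In general, the factors in Theorem \ref{thm:main}(1) are unique up to cutting them apart and conjugating the parts.

\begin{proposition}
Let $(R_H)$ and $(R'_H)$ be two families as in Theorem \ref{thm:main}(1), for the same $R$. For each $H$ there are functors $S_w$, indexed by $w\in N_G(H)/H$, with $R_H\cong\prod_wS_w$ and $R'_H\cong\prod_w{}^wS_w$.
\end{proposition}

\begin{proof}
Let $\eps,\eps'$ be the tautological partitions and $q,q'\colon\Pi(R)\to\coprod_{(H)}G/H$ the corresponding isovariant maps. If $q(y)=eH$ then $G_y=H$, so $q'(y)=w^{-1}H$ for some $w\in N_G(H)/H$. Therefore $R_H$ is the product of the factors $S_w=\eps_{eH}\,\eps'_{w^{-1}H}\Res_H^GR$. Symmetrically, $R'_H$ is the product of the factors $\eps_{wH}\,\eps'_{eH}\Res_H^GR\cong{}^wS_w$.
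\end{proof}

\section{Decomposition without finiteness}

We now show that the condition in Theorem \ref{thm:main} can fail, and then describe what is true in every case.

\subsection{A counterexample}

As in \cite{Wis25}, a morphism $k\to R$ is \emph{\'etale} if it is finitely presented and flat, and its genuine K\"ahler differentials \cite{Hil17} vanish. These differentials are a quotient of $I/I^2$, where $I$ is the kernel of $R\boxtimes_kR\to R$. The \emph{clarification} of $R$ is its quotient by the ideal generated by those non-fixed idempotents of $R(G/e)$ which are orthogonal to their other translates.

\begin{theorem}\label{thm:counter}
Let $G$ be nontrivial. There are a constant Tambara functor $k$ and an \'etale $k$-algebra $R$ such that $R$ is not a product of coinductions of clarified Tambara functors. The clarification of $R$ is not finitely presented over $k$, and so is not \'etale. The statements about \'etaleness also hold for the underlying Green functors.
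\end{theorem}

\begin{proof}
Let $L=\Q(t_g:g\in G)$ with the permutation action, and let $K=L^G$. Let $B$ be the ring of sequences in $L$ which are eventually constant with value in $K$, and give $B$ the trivial action. Let $G$ act on $A=B\otimes_KL$ through the second factor. Put $k=\FP(B)$ and $R=\FP(A)$.

We have $B=\operatorname{colim}_n(L^n\times K)$, so $A=\operatorname{colim}_n\big((L\otimes_KL)^n\times L\big)$. Since $L/K$ is Galois, $L\otimes_KL$ is a product of fields which $G$ permutes freely and transitively. Thus $\pi(A)$ is the one-point compactification of $G\times\mathbb N$. For $g\ne e$ the fixed set of $g$ is $\{\infty\}$, which is not open. So $R$ has no decomposition, by Theorem \ref{thm:main}.

On any $k$-module, restriction from $H$ to $e$ followed by transfer is multiplication by the unit $|H|$. So every $k$-module is the fixed-point functor of its bottom level. It follows that the bottom level identifies $k$-modules with $B[G]$-modules, and $\boxtimes_k$ with $\otimes_B$. It also identifies $k$-algebras, in either Green or Tambara functors, with $B$-algebras with $G$-action. As $G$ is finite, such an algebra is finitely presented exactly when its underlying $B$-algebra is.

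Now $A$ is finite free and separable over $B$. So $R$ is finitely presented and flat over $k$, and $I=I^2$. Thus $R$ is \'etale. The clarification of $R$ has bottom level $A/J\cong L$, where $J$ is generated by the idempotents vanishing at $\infty$. The ideal $J$ is not finitely generated, so $A/J$ is not finitely presented over $B$.
\end{proof}

Since $k$ is its own clarification, this disproves both forms of \cite[Conjecture 4.16]{Wis25}.

\subsection{The sheaf decomposition}

The point $\infty$ in the example carries a clarified quotient which is not a direct factor. A sheaf records such quotients as stalks.

\begin{theorem}\label{thm:sheaf}
Let $R$ be any $\cO$-Tambara functor. There is a sheaf $\mathscr R$ of $\cO$-Tambara functors on the Stone space $Q=G\backslash\Pi(R)$, with global sections $R$, whose stalk at an orbit $Gx$ is
\[
\mathscr R_{Gx}\cong\Coind_{G_x}^GS_x
\]
with $S_x$ connected. Any other sheaf on a Stone space, with global sections $R$ and with stalks coinduced from connected functors, is canonically isomorphic to $(Q,\mathscr R)$.
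\end{theorem}

\begin{proof}
For clopen $U\subset Q$ put $\mathscr R(U)=u_UR$, with the projections as restriction maps. This takes finite disjoint unions to products. Every open cover of a clopen set has a finite refinement by disjoint clopen sets, so $\mathscr R$ extends uniquely to a sheaf on $Q$. Its global sections are $R$.

The stalk at $Gx$ is the filtered colimit of the $u_UR$ over the clopen sets $U$ containing $Gx$. By Proposition \ref{prop:Pi}(2), $\Pi(\mathscr R_{Gx})$ is the intersection of the preimages of these sets in $\Pi(R)$. This intersection is the orbit $Gx$. The identity map of the orbit is a partition of the stalk. Propositions \ref{prop:dict} and \ref{prop:Pi}(4) then give the stated form.

Let $(Q',\mathscr S)$ be another such sheaf. For clopen $U\subset Q'$, the functor $\mathscr S(U)$ is a direct factor of $R$, so $\Pi(\mathscr S(U))$ is an invariant clopen subset of $\Pi(R)$. This assignment preserves finite partitions into clopen sets. By Stone duality it comes from a continuous invariant map $\Pi(R)\to Q'$. The fibre over $\omega$ is $\Pi(\mathscr S_\omega)$, by Proposition \ref{prop:Pi}(2). It is a single orbit, by Proposition \ref{prop:Pi}(3). Thus $Q\to Q'$ is a continuous bijection, hence a homeomorphism. Under it $\mathscr S(U)=u_UR$.
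\end{proof}

By Proposition \ref{prop:bottom}, a Tambara functor is connected if and only if its bottom level has exactly two idempotents. So Theorem \ref{C} follows. Concretely, $R$ embeds in $\prod_{Gx\in Q}\Coind_{G_x}^GS_x$, and its image consists of the families which agree locally on $Q$ with elements of $R$. When $Q$ is finite, the image is the whole product.

\section{The range of transfers and norms}

In this section $(\cO_a,\cO_m)$ is any compatible pair, and clarified refers to the bottom level as before. Put $\cF=\{K:e\to_mK\}$. Since $\to_m$ is transitive and $\cF$ is closed under subgroups,
\begin{equation}\label{eq:F}
\text{if }J'\to_mJ,\text{ then }J'\in\cF\iff J\in\cF.
\end{equation}
We say that $R$ \emph{decomposes} if it is a product of coinductions of clarified functors.

\begin{theorem}\label{thm:range}
The following are equivalent.
\begin{enumerate}
\item Every $(\cO_a,\cO_m)$-Tambara functor with Noetherian bottom level decomposes.
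\item An $(\cO_a,\cO_m)$-Tambara functor decomposes if and only if every $I_g$ is finitely generated.
\item Conditions {\rm(T)} and {\rm(S)} of Theorem \ref{D} hold.
\end{enumerate}
\end{theorem}

Clearly (2) implies (1). We prove that (1) implies (3), and then that (3) implies (2).

Suppose that $R$ decomposes. Products of clarified rings are clarified by Lemma \ref{lem:clar}, so we may regroup the product to make it finite. The tautological element $\eps\in R(X)$ of Proposition \ref{prop:dict} is defined even when some transfers are missing. Directly from its definition, it has these properties:
\begin{enumerate}
\item[(a)] $\eps$ is idempotent and satisfies (P3) for $\cO_m$;
\item[(b)] its bottom defines an isovariant map $q\colon\pi(R)\to X$;
\item[(c)] the map $R(*)\to\eps_xR(G/G_x)$ is surjective for every $x\in X$.
\end{enumerate}
By (b) and Lemma \ref{lem:iso}, the ``only if'' half of (2) holds for every pair.

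\subsection{Necessity}

For a $G$-set $Y$, the assignment $Z\mapsto\cA(Y\times Z)$ is a Tambara functor, and so is its rationalization. Its elements have marks $a^J(y,z)$, which obey \eqref{eq:marks} with $y$ as a parameter. Both counterexamples are subfunctors $R$ of these, with $\pi(R)=Y$. If such an $R$ decomposes, then $q(y)=x$ exactly when $\eps^e(y,x)=1$. Moreover (P3) for $G/e\to G/K$, together with \eqref{eq:marks}, gives
\begin{equation}\label{eq:up}
\eps^K(y,x)=\eps^e(y,x)\qquad\text{for }K\in\cF,\ y\in Y^K,\ x\in X^K.
\end{equation}

\begin{lemma}
If {\rm(T)} fails, some functor with Noetherian bottom level does not decompose.
\end{lemma}

\begin{proof}
Choose $H\in\cF$ with $H\not\to_aG$, and let $Y=G/H$. Let $R(Z)\subset\cA(Y\times Z)\otimes\Q$ be the subring of those $a$ such that
\[
a^J(y,z)\notin\Z\quad\Longrightarrow\quad J=G_y\text{ and }J\to_aG_z.
\]
These subrings are closed under restriction, because $J\to_aG_z$ and $J\subset G_w\subset G_z$ imply $J\to_aG_w$. They are closed under transfers in $\cO_a$ by transitivity. If $f\in\cO_m$ and $(N_fa)^J(y,z)\notin\Z$, then some factor $a^{J_w}(y,w)$ is not an integer. So $J_w=G_y$, and $J\subset G_y$ forces $J=J_w=G_y$. Then $J\to_aG_w\to_mG_z$, whence $J\to_aG_z$. Thus $R$ is an $(\cO_a,\cO_m)$-Tambara functor. Its bottom level is $\Z^Y$, or $\Q^Y$ if $H=e$.

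Suppose that $R$ decomposes. Put $y=eH$ and $x=q(y)$. Then $G_x=H$ by (b), and $\eps^H(y,x)=1$ by \eqref{eq:up}. Let $b\in R(Gx)$ have mark $1/2$ on the conjugates of $(H,y,x)$ and mark $0$ elsewhere. Then $\eps_xb$ has mark $1/2$ at $(H,y,x)$. But every element of $R(*)$ has integer marks, since $H\not\to_aG$. This contradicts (c).
\end{proof}

\begin{lemma}
If {\rm(S)} fails, some functor with Noetherian bottom level does not decompose.
\end{lemma}

\begin{proof}
Let $K\in\cF$ be normal of prime index $p$ in $L\notin\cF$, with $L\ne G$. Put $Y=G/L\sqcup *$. Let $R(Z)\subset\cA(Y\times Z)$ be the subring of those $a$ such that $a^J(y,z)$ is independent of $y\in Y^J$, for all $J\notin\cF$ and $z\in Z^J$. By \eqref{eq:marks} and \eqref{eq:F}, these subrings are closed under restrictions, transfers, and norms in $\cO_m$. The bottom level is $\Z^Y$.

Suppose that $R$ decomposes, and let $x=q(*)\in X^G$. For $y\in Y^L$, equation \eqref{eq:up} gives
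\[
\eps^e(y,x)=\eps^K(y,x)\equiv\eps^L(y,x)\pmod p.
\]
All these marks are $0$ or $1$, so they are equal. Since $L\notin\cF$, the last is independent of $y$. Taking $y=*$ and $y=eL$ shows that $q(eL)=x$. As $x$ is fixed by $G$ and $eL$ is not, this contradicts (b).
\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof that (3) implies (2)]
Assume (T) and (S), and let every $I_g$ be finitely generated. Lemma \ref{lem:iso} gives an isovariant map $q\colon\pi(R)\to X$. Let $d$ be the corresponding family of idempotents. When all transfers are present, it is enough to find a partition with bottom $d$. Indeed, its piece at $x$ has bottom level $d_xR(G/e)$, which is clarified because $G_x$ acts trivially on $q^{-1}(x)$.

By (T), every map whose source has isotropy groups in $\cF$ lies in $\cO_a$. In particular, for $K\in\cF$ the functor $\Res_K^GR$ has all transfers, and Proposition \ref{prop:bottom} applies to it.

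\emph{Case 1: $G\notin\cF$, and some $K\in\cF$ is normal of prime index in $G$.} For each proper subgroup $L$, the subgroup $L\cap K\in\cF$ is either $L$ or normal of prime index in $L$. By (S), $\cF$ consists of all proper subgroups. So all transfers are present, and by \eqref{eq:F} there is no norm from a proper subgroup to $G$.

Merging the fixed points of $X$, or adding one, we may assume that $X=X'\sqcup *$ and that $X'$ has no fixed points. Define $\eps\in R(X)$ by
\[
\eps|_{X'}=\nu(d|_{X'}),\qquad\eps_*=1-T_{X'\to *}(\eps|_{X'}).
\]
It has bottom $d$ and satisfies (P2). Its restriction to a proper subgroup agrees with the partition of Proposition \ref{prop:bottom} on $X'$, and hence on $*$ by (P2). So (P1) and (P3) hold on all orbits with proper isotropy. On fixed points they say only that $\eps_*$ is idempotent. This is true because
\[
\eps_*(1-\eps_*)=T_{X'\to *}(\eps|_{X'}\times\eps_*)=0,
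\]
by (P1) on $X'\times *$.

\emph{Case 2: otherwise.} Now $K\in\cF\iff L\in\cF$ whenever $K$ is normal of prime index in any subgroup $L\subset G$. By Dress's theorem there is an idempotent $u\in\cA(*)$ whose marks are the indicator function of $\cF$. It is an integer combination of orbits $G/K$ with $K\in\cF$, since its mark is nonzero at any maximal $K$ which occurs. So $u=T_{E\to *}\alpha$, where $E$ has isotropy groups in $\cF$ and $\alpha$ is $\pm1$ on each orbit.

Hence $u$ lies in the initial $(\cO_a,\cO_m)$-Tambara functor, which is the subfunctor of $\cA$ spanned by the maps in $\cO_a$. By \eqref{eq:marks} and \eqref{eq:F}, both $u$ and $1-u$ satisfy (P3). Therefore $R\cong uR\times(1-u)R$. The second factor has zero bottom level, so it is clarified. Replacing $R$ by $uR$, we may assume that $T_{E\to *}\alpha=1$.

Restriction $R(Y)\to R(E\times Y)$ now has the left inverse $b\mapsto T_{E\times Y\to Y}((\alpha\times1)b)$. So identities in $R$ can be checked after restriction to the subgroups in $\cF$. For an arbitrary map $f\colon Y\to Z$, define
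\[
T_fa=T_{E\times Y\to Z}(\alpha\times a).
\]
This commutes with base change, and agrees with the given transfer when $f\in\cO_a$. The axioms of an $\cO_m$-Tambara functor hold for these transfers after restriction to each $K\in\cF$, so they hold in $R$. We may thus assume that all transfers are present.

Finally, let $p_X\colon E\times X\to X$ be the projection, and put
\[
\eps=T_{p_X}\big((\alpha\times1)\cdot\nu(d\circ p_X)\big)\in R(X).
\]
If $Y$ has isotropy groups in $\cF$ and $v\colon Y\to X$ is any map, then
\[
v^*\eps=T_{E\times Y\to Y}(\alpha\times\nu(d\circ v))=\nu(d\circ v).
\]
So $\eps$ has bottom $d$, and by Proposition \ref{prop:bottom} it restricts to a partition on every subgroup in $\cF$. Hence it is a partition.
\end{proof}

\begin{remark}
For solvable $G$, condition (S) says that $\cF$ contains all proper subgroups. For Green functors $\cF=\{e\}$, so the theorem holds exactly when $|G|$ is $1$ or prime.

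The $C_p$-Green functor in \cite[Example 4.17]{Wis25} is presented there as a counterexample to the decomposition. It is the product of a coinduced functor and a functor with zero bottom level, and the latter is clarified under the definition used here. One could instead require nonzero clarified functors to have nonzero bottom level. With that convention the theorem holds if and only if $G\in\cF$. Indeed, if $G\in\cF$, then compatibility forces all transfers to be present \cite{BH22}, and a functor with zero bottom level is zero by Proposition \ref{prop:bottom}. If $G\notin\cF$, then by \eqref{eq:F} the marks at subgroups outside $\cF$ define a nonzero quotient of $\cA$ with zero bottom level.
\end{remark}

\section{Applications}

We first lift partitions to ring spectra, and then turn to Nullstellensatzian objects.

\subsection{Equivariant ring spectra}

We use the following theorem of Hill and Hopkins \cite[Section 4]{HH14}. Let $E$ be an $H$-$\mathbb{E}_\infty$ ring spectrum and $D\in\pi_0^HE$. If $N_K^H\mathrm{res}_K^HD$ divides a power of $D$ for every $K\subset H$, then $E\to E[D^{-1}]$ is a map of $H$-$\mathbb{E}_\infty$ ring spectra. The right adjoint of restriction on such ring spectra is $\Coind_H^G=F_H(G_+,-)$, and it induces coinduction on homotopy Mackey functors.

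\begin{theorem}\label{thm:spectra}
Let $E$ be a $G$-$\mathbb{E}_\infty$ ring spectrum and $A=\pi_0^eE$. Each equivariant family $(d_x)_{x\in X}$ of orthogonal idempotents of $A$ with sum $1$ gives an equivalence
\[
E\simeq\prod_{x\in G\backslash X}\Coind_{G_x}^GE_x
\]
of $G$-$\mathbb{E}_\infty$ ring spectra, with $\pi_0^eE_x=d_xA$. There is a decomposition into coinductions with clarified $\underline{\pi}_0$ if and only if every $I_g\subset A$ is finitely generated. This holds if $\pi_0^GE$ has finitely many idempotents.
\end{theorem}

\begin{proof}
By \cite{Bru07}, $\underline{\pi}_0E$ is a Tambara functor. Let $\eps$ be its partition with bottom $d$. Axiom (P3) says that $N_K^{G_x}\mathrm{res}_K^{G_x}\eps_x=\eps_x$ for all $K\subset G_x$. So $E_x=(\Res_{G_x}^GE)[\eps_x^{-1}]$ is a $G_x$-$\mathbb{E}_\infty$ ring spectrum under $\Res_{G_x}^GE$, and $\underline{\pi}_nE_x=\eps_x\Res_{G_x}^G\underline{\pi}_nE$. Adjunction gives a map of ring spectra from $E$ to the product. On $\underline{\pi}_n$ it is the map $\rho$ of Lemma \ref{lem:split} for $M=\underline{\pi}_nE$. Hence it is an equivalence.

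If every $I_g$ is finitely generated, apply this to an isovariant family from Lemma \ref{lem:iso}. Conversely, a decomposition of $E$ gives one of the $G$-ring $A$, and Lemma \ref{lem:iso} shows that every $I_g$ is finitely generated. The last statement follows from Corollary \ref{cor:finite} and Theorem \ref{thm:main}.
\end{proof}

\subsection{Nullstellensatzian clarified Tambara functors}

Following \cite{BSY22,Wis25}, a nonzero clarified Tambara functor $R$ is \emph{Nullstellensatzian clarified} if every nonzero compact object in the category of clarified $R$-algebras has an $R$-algebra map to $R$. Such functors exist for every $G$ \cite[Section 5.2]{Wis25}. Filtered colimits of clarified Tambara functors are computed levelwise \cite[Section 4.3]{Wis25}. So a finitely presented $R$-algebra which is clarified is compact in this category.

\begin{theorem}\label{thm:nss}
Let $G$ be nontrivial, let $R$ be Nullstellensatzian clarified, and put $A=R(G/e)$. Then $\Spec A$ is connected and has infinitely many irreducible components. In particular $A$ is not Noetherian and $R$ is not field-like.
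\end{theorem}

\begin{proof}
Let $V$ be a free $G$-set, and let $C$ be the quotient of $A[t_v:v\in V]$ by a finite $G$-stable set of relations. Adjoin to $R$ one generator in level $G/e$ for each orbit of $V$, and impose the same relations. The resulting finitely presented $R$-algebra has bottom level $C$, since the bottom level is left adjoint to $\FP$. So if $C$ is nonzero and clarified, there is an equivariant $A$-algebra map $C\to A$.

An idempotent $d\ne1$ of $A$ is fixed by Lemma \ref{lem:clar}. Taking $C=A/(d)$ shows that $d=0$. Thus $\Spec A$ is connected.

Fix $n\ge2$. Take the complete bipartite graph on two copies of $G$, and subdivide each edge into $n$ edges. Call the result $\Gamma$. It is connected and has no triangles, and $G$ acts freely on its vertex set $V$. Each vertex has a height in $\{0,\dots,n\}$, its distance from the first copy of $G$. The vertices of height less than $n$ span $|G|$ disjoint trees, which $G$ permutes freely. So do the vertices of positive height. As $G\ne e$, a nonempty connected $G$-stable subgraph must reach both height $0$ and height $n$. It therefore has at least $n+1$ vertices.

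Consider the Stanley--Reisner type ring
\[
C=A[t_v:v\in V]\Big/\Big(\sum_vt_v-1,\ \ t_vt_w\text{ for distinct nonadjacent }v,w\Big).
\]
Its spectrum is a union of affine lines over $A$, one for each edge of $\Gamma$. Each line is connected, and two lines meet if their edges do. So $\Spec C$ is nonempty and connected, and $C$ is clarified. We obtain an equivariant map $C\to A$; let $a_v$ be the image of $t_v$.

The open sets $D(a_v)$ cover $\Spec A$, and those of distinct nonadjacent vertices are disjoint. As $\Spec A$ is connected, the vertices with $D(a_v)\ne\emptyset$ span a nonempty connected $G$-stable subgraph. So there are at least $n+1$ of them. Each nonempty $D(a_v)$ contains a minimal prime. Each prime lies in at most two of the $D(a_v)$, since $\Gamma$ has no triangles. Hence $A$ has at least $(n+1)/2$ minimal primes, and $n$ was arbitrary.

Finally, the bottom level of a field-like Tambara functor has no nonzero proper $G$-invariant ideals \cite{Nak12}. The translates of a maximal ideal then intersect in zero, so this bottom level is a finite product of fields. Thus $R$ is not field-like.
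\end{proof}

In particular, for nontrivial $G$, none of the fixed-point functors of algebraically closed fields listed in \cite[Conjecture 5.21]{Wis25} is Nullstellensatzian clarified.

\end{document}
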